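\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bK}{\mathbf K}
\newcommand{\sK}{\mathsf K}
\newcommand{\dm}{\dot{\mathbf m}}
\newcommand{\vs}{\varsigma}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Efficient inference for fractional slow-fast systems]{Efficient drift estimation and averaging in total variation for slow-fast systems driven by fractional Brownian motion}
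\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a nonlinear slow-fast system with time-scale separation $\eta$, whose slow motion is perturbed by $\sqrt\epsilon$ times a fractional Brownian motion with Hurst index $H>1/2$. The slow motion is observed at discrete times and the fast motion is hidden. In regimes where the data do not resolve the fast motion, we prove that the exact likelihood is locally asymptotically normal and construct an efficient estimator of the drift parameter. The optimal rate is explicit and can be much faster than the classical rate $\sqrt\epsilon$. We also prove that the total variation distance between the path laws of the slow motion and of the averaged equation has exact order $\min(1,\eta^{3/2-2H}/\epsilon)$. At a fixed noise level, the averaging principle therefore holds in total variation if and only if $H<3/4$.
\end{abstract}

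\maketitle

\section{Introduction}

This paper asks how much a time series from the slow component of a multiscale system reveals about the drift of that system. The model is the process $(X,Y)$ in $\R^m\times\R^{d-m}$ that solves, for $0\le t\le1$,
\begin{equation}\label{model}
\begin{cases}
dX_t=c_\theta(X_t,Y_t)\,dt+\sqrt\epsilon\,dW_t, & X_0=x_0,\\
dY_t=\frac1\eta f(Y_t)\,dt+\frac1{\sqrt\eta}\tau\,dB_t, & Y_0=y_0.
\end{cases}
\end{equation}
Here $W$ is a fractional Brownian motion (fBm) with Hurst index $H\in(1/2,1)$, $B$ is an independent Brownian motion, and $\epsilon,\eta\in(0,1]$. The unknown parameter $\theta$ lies in a bounded open convex set $\Theta$. The data are $\bX=(X_{k/n})_{k=1}^n$, and $P_\theta$ denotes their law.

As $\eta\to0$, the drift may be replaced by its average $\bar c_\theta$ over the fast motion. Averaging and fluctuation theorems with fractional noise are proved in \cite{BGS2,HL,YX}. Statistical procedures are usually built on such limits; see \cite{GS,PS} for $H=1/2$ and the survey \cite{ABP}. For $H=1/2$ and $\epsilon=1$, the replacement of the likelihood by its averaged version is justified in \cite{PaS}.

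For $H>1/2$, Bourguin, Gailus and Spiliopoulos \cite{BGS} proposed a trajectory-fitting estimator and a minimum contrast estimator of $\theta$. They proved asymptotic normality at rate $\sqrt\epsilon$ and compared the two variances. This leaves open what the best possible estimator achieves. The obstacle is that the likelihood of $\bX$ is an integral over the hidden path $Y$, with no Markov structure. Local asymptotic normality is known for Gaussian models with fractional noise \cite{CS,CK,ST} and for linear hidden models \cite{Ku}, and its mixed version is known for partially observed diffusions with a single time scale \cite{FO,GG}. We are not aware of any efficiency bound for a nonlinear system of the form \eqref{model}.

We prove such a bound and attain it. The experiment $(P_\theta)$ is locally asymptotically normal (Theorem \ref{T:LAN}), and the root of an explicit estimating equation is efficient (Theorem \ref{T:Eff}). The optimal rate $r$ is given by
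\begin{equation}\label{rate}
\frac1{r^2}=\frac1{\epsilon+\eta}+N,\qquad
N=\frac1\ell\Big(\frac{\eta}{\eta+\epsilon\ell^{2H-1}}\Big)^2,\qquad \ell=\max(1/n,\eta).
\end{equation}
The term $N$ is invisible in the averaged equation. The fast motion contributes a variance of order $\eta\ell$ to an increment of length $\ell$, and this variance depends on $\theta$. The fBm contributes $\epsilon\ell^{2H}$. Because $H>1/2$, the share of the fast motion grows as $\ell$ decreases to $\eta$, and there are $1/\ell$ increments from which to measure it. For fixed $n$, our results show that the minimum contrast estimator of \cite{BGS} has the optimal variance. For large $n$, the rate $\sqrt\epsilon$ need not be optimal at all.

The same method gives a sharp form of the averaging principle (Theorem \ref{T:TV}). If $X^0$ solves $dX^0=\bar c_\theta(X^0)dt+\sqrt\epsilon\,dW$, then on path space
\[
d_{TV}\big(\mathrm{Law}(X),\mathrm{Law}(X^0)\big)\asymp\min\big(1,\eta^{3/2-2H}/\epsilon\big).
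\]
At a fixed noise level there is thus a transition at $H=3/4$. Below it, no test can tell the system from its average. Above it, $\theta$ can be estimated consistently from one path on $[0,1]$, which is impossible in the averaged model. In linear Gaussian examples this exponent can be predicted from the Feldman--H\'ajek criterion, in the spirit of Cheridito's theorem on mixed fBm \cite{Ch}.

The main step is an approximation of the exact score by a linear-quadratic statistic (Theorem \ref{T:Score}). Representing a score by Malliavin integration by parts goes back to Gobet \cite{Go}. Stein kernels, their iterates and their link with Fisher information come from \cite{NP,NPS}, and Malliavin derivatives of slow-fast systems were estimated in \cite{BS}. The new ingredient is an integration by parts on the whole sample space with constants independent of $n$ (Lemma \ref{L:IBP}). It lets us discard the third-order term of a cumulant expansion against every square-integrable function of the data.

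Our assumptions on the coefficients are in several respects stronger than those of \cite{BGS}. The noise is additive, the coefficients are smooth, $\nabla_xc$ is bounded, and the fast drift is strictly dissipative, as in \cite{BS}. We treat $H$, $\epsilon$ and $\eta$ as known. The efficiency theorems do not cover the regime in which sampling is so fine, and noise so small, that individual oscillations of $Y$ can be seen in the data (Remark \ref{R:Regime}). Theorem \ref{T:TV} has no such restriction.

Section \ref{S:Cond} contains the conditions and preliminary estimates. Section \ref{S:IBP} develops the integration by parts, and Section \ref{S:Score} applies it to the score. Section \ref{S:LAN} treats local asymptotic normality and efficiency, Section \ref{S:TV} treats total variation, and Section \ref{S:Ex} gives examples. The appendices contain an auxiliary proof and the standard facts that we use.

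\section{Conditions and preliminary results}\label{S:Cond}

We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for the operator norm. The parameter $\theta$ is often suppressed. A function is called \emph{regular} if it is smooth and each of its derivatives, including the function itself, grows at most polynomially.

\begin{condition}\label{c:reg}
The function $c_\theta(x,y)$ is regular on $\bar\Theta\times\R^d$, and $\nabla_xc$ is bounded. The matrix $\tau$ is constant. The function $f$ is regular, and $z\cdot\nabla f(y)z\le-\gamma_0|z|^2$ for some $\gamma_0>0$ and all $y,z$.
\end{condition}

Two solutions of the fast equation with the same noise then approach each other at rate $e^{-\gamma_0t/\eta}$. Hence there is a unique invariant law $\pi$, and it has all moments. Call $g(x,y)$ \emph{centered} if $\int g(x,y)\pi(dy)=0$ for all $x$. With $\bar Y$ the stationary solution for $\eta=1$, set
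\[
\bar c(x)=\int c(x,y)\pi(dy),\qquad \tilde c=c-\bar c,\qquad
\Sigma(x)=\int_\R\cov\big(c(x,\bar Y_0),c(x,\bar Y_s)\big)ds .
\]

\begin{condition}\label{c:nondeg}
The matrix $\Sigma_\theta(x)$ is positive definite for all $\theta\in\bar\Theta$ and $x\in\R^m$.
\end{condition}

In addition to \eqref{rate}, we use the scales
\[
\Delta=\frac1n,\quad \vs^2=\epsilon+\eta,\quad v=\eta\ell+\epsilon\ell^{2H},\quad
\rho^2=\frac{\eta^2}{v},\quad \mu^2=\frac{\eta\ell}{v},\quad \Lambda^2=\frac{v}{\epsilon\ell^{2H}} .
\]
They satisfy
\begin{equation}\label{scales}
\rho\le\mu\le1,\qquad \mu^2=\rho^2\ell/\eta,\qquad \sqrt N=\mu^2/\sqrt\ell=\mu\rho/\sqrt\eta,\qquad \rho\le\vs\sqrt N,\qquad r\le\vs .
\end{equation}
The number $\rho$ compares the displacement caused by one oscillation of $Y$ with the standard deviation of an increment of length $\ell$.

\begin{condition}\label{c:regime}
The triple $(\epsilon,\eta,n)$ runs through a sequence along which $\epsilon,\eta,\rho\to0$ and $\Lambda\rho^{j_0}$ is bounded for some integer $j_0\ge1$.
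\end{condition}

Estimates made under Condition \ref{c:regime} are meant to hold far enough along the sequence.

\begin{remark}\label{R:Regime}
Let $\epsilon,\eta\to0$. Condition \ref{c:regime} holds for every choice of $n$ if $\eta^{2-2H}/\epsilon\to0$. It also holds if $n\le\eta^{-1+\gamma}$ and $\epsilon\ge\eta^{1/\gamma}$ for some $\gamma>0$. For $\epsilon=\eta^a$ and $n\asymp\eta^{-b}$ with $a>0$ and $b\ge0$, only the quadrant $a\ge2-2H$, $b\ge1$ is excluded.
\end{remark}

\subsection{Notation}
Let $t_k=k\Delta$ and $I_k=(t_{k-1},t_k]$. For $t\in I_k$ put $t^-=t_{k-1}$ and $t^+=t_k$. Let $\varphi_t$ be the flow of $\bar c$, and put
\[
\bar X_t=\varphi_t(x_0),\qquad \hat X_t=\varphi_{t-t^-}(X_{t^-}).
\]
The path $\hat X$ is a function of $\theta$ and the data. Let $J(t,s)$ and $\bar J(t,s)$ be the propagators of the linear equations with coefficients $\nabla_xc(X_t,Y_t)$ and $\nabla\bar c(\bar X_t)$. For a function $g$ on $[0,1]$ define vectors in $\R^{mn}$ by
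\[
\Pi_0g=\Big(\int_{I_k}g_t\,dt\Big)_{k\le n},\qquad \Pi g=\Pi_0[J(t^+,t)g_t],\qquad \bar\Pi g=\Pi_0[\bar J(t^+,t)g_t].
\]
For regular $g(x,y)$ and a deterministic path $x$, let
\[
G=\Big(\sqrt\epsilon\int_{I_k}\bar J(t_k,t)dW_t\Big)_{k\le n},\quad
U_g[x]=\bar\Pi\big(g(x,Y)-Eg(x,Y)\big),\quad \cC[x]=\cov(G+U_c[x]).
\]
We abbreviate $U_g=U_g[\bar X]$, $U=U_c$ and $\xi=G+U$. The covariance of $\xi$ is $\cC=\cC[\bar X]=\cC_G+\cC_U$.

Let $\nu(ds)=ds/\eta$ on $[0,1]$. We use the Malliavin calculus of the pair $(B/\sqrt\eta,W)$, with Hilbert space $\fH=\fH_B\oplus\fH_W$. Here $\fH_B=L^2(\nu)$, with the components of $B$ suppressed, and $\fH_W$ is the Cameron--Martin space of $W$. The derivative is $D=(D^B,D^W)$, where $D^B=(D_s)_{s\le1}$, and $\delta$ is the divergence. The operator $\sK$, which satisfies $\phi-E[\phi\,|\,W]=\delta(\sK\phi)$, is recalled in Appendix \ref{A:Prelim}.

Constants never depend on $\epsilon,\eta,n,\theta$, on time variables or on indices. For a random variable with values in a Hilbert space $\cH$, the notation $A=O(\beta)$ means that $\|A\|_{\mathbb D^{k,p}(\cH)}\le C_{k,p}\beta$ for all $k\ge0$ and $p\ge2$. For a process, $g_t=\cO(\beta_t)$ means that the supremum and the $2$-variation of $u\mapsto g_u\in\mathbb D^{k,p}(\cH)$ on $\{|u-t|\le3\eta\}$ are at most $C_{k,p}\beta_t$. Bounds of either kind can be multiplied. The operators $D$ and $\delta$ preserve them, and regular functions preserve $O(1)$ and $\cO(1)$. Finally, $e(t)=\exp(-\gamma|t|/\eta)$, where $\gamma>0$ may change from line to line and may depend on $(k,p)$.

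\subsection{Preliminary estimates}
Condition \ref{c:reg} is assumed from now on. The first lemma is proved in Appendix \ref{A:Aux}.

\begin{lemma}\label{L:Apriori}
We have $Y_t=\cO(1)$, $D_sY_t=\cO(e(t-s))$ and $D_{s'}D_sY_t=\cO(e(t-s)e(t-s'))$. If $x_t$ is one of $X_t$, $\hat X_t$, $J(t,0)$, $J(t^+,t)$, then
\[
x_t=\cO(1),\quad D_sx_t=\cO(\eta),\quad D_{s'}D_sx_t=\cO(\eta^2+\eta e(s-s')),\quad D^Wx_t=\cO(\sqrt\epsilon).
\]
Moreover $X_t-X_s=O(|t-s|^H)$, and $J(t^+,t)^{\pm1}$ have bounded total variation on $[0,1]$ in every $\mathbb D^{k,p}$.
\end{lemma}

Call a finite-dimensional process $x$ \emph{slow} if $x_t=\cO(1)$ and $D_sx_t=\cO(\lambda(s))$ with $\int\lambda\,d\nu\le C$. It may also depend on Gaussian noises independent of $B$. The processes $x$ in Lemma \ref{L:Apriori} are slow, and so is $\eta^{-1}D_s\hat X$ for each $s$.

\begin{lemma}\label{L:Avg}
Let $g$ be regular and centered, and let $x$ be slow. Then
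\[
g(x_t,Y_t)=\delta(k_t)+b_t,\qquad k_t\in\fH_B,\quad k_t(s)=\cO(e(t-s)),\quad b_t=\cO(\beta_t),\quad \int_0^1\beta_t\,dt\le C\eta .
\]
If $x$ is deterministic, then $k_t=\sK g(x_t,Y_t)$. If two slow processes differ by $\cO(\vs)$, their kernels differ by $\cO(\vs e(t-s))$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Avg}]
Apply the substitution formula \eqref{subst} to the field $g(\cdot,Y_t)$. By \eqref{mehler},
\[
k_t(s)=\int_0^1E'\big[\nabla_yg(x_t,Y^u_t)(D_sY_t)^u\big]du,
\]
so the claims on $k$ follow from Lemma \ref{L:Apriori}. The last term of \eqref{subst} is $\cO(\int e(t-s)\lambda(s)\nu(ds))$. Both $g$ and its image under the generator of $\bar Y$ are centered. Coupling $Y$ with a stationary solution therefore bounds $Eg(x,Y_t)$, $\eta\partial_tEg(x,Y_t)$ and their $x$-derivatives by $e(t)$ times a polynomial in $|x|$. So the first term of \eqref{subst} is $\cO(e(t))$. Both bounds have integral at most $C\eta$.
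\end{proof}

Integrating in time, we obtain
\begin{equation}\label{lln}
\int_a^bg(x_t,Y_t)dt=O\big(\min(b-a,\sqrt{\eta(b-a)})\big).
\end{equation}
Apply this to $\tilde c(X,Y)$ and to $\nabla_x\tilde c(X,Y)J(t,0)$, and use Gronwall's lemma in the form given in Appendix \ref{A:Aux}. This bounds $X_t-\bar X_t$ and $J(t,0)-\bar J(t,0)$ by $O(\vs)$. Their $2$-variation on a window of length $6\eta$ is $O(\eta+\sqrt\epsilon\eta^H)$. Hence
\begin{equation}\label{close}
X_t-\bar X_t,\qquad \hat X_t-\bar X_t,\qquad J(t^+,t)-\bar J(t^+,t)\qquad\text{are }\cO(\vs).
\end{equation}

We also need a covariance formula. Let $x$ be a bounded Lipschitz deterministic path, and let $\psi$ be a bounded deterministic weight that is Lipschitz apart from at most one jump. Then
\begin{equation}\label{GK}
\cov\Big(\int_a^b\psi_tc_\theta(x_t,Y_t)dt\Big)=\eta\int_a^b\psi_t\Sigma_\theta(x_t)\psi_t^Tdt+O(\eta^2).
\end{equation}
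Indeed, by the same coupling, the covariance of regular functions of $Y_t$ and $Y_{t'}$ is $O(e(t-t'))$ and differs from its stationary value by $O(e(t)e(t'))$. The same argument applies to the derivative of \eqref{GK} in $\theta$ with $\psi$ and $x$ held fixed. The constants grow polynomially in $\sup|x|$ and $|y_0|$.

\section{Integration by parts on the sample space}\label{S:IBP}

In this section we assume that either $\Lambda^2\le2$, or Conditions \ref{c:nondeg} and \ref{c:regime} hold. If $\Lambda^2>2$, then $v<2\eta\ell$ and so $\eta/\ell<2\rho^2$. Since $\rho$ is then small,
\begin{equation}\label{caseB}
\Lambda^2>2\quad\Longrightarrow\quad \ell=\Delta\gg\eta,\qquad v\asymp\eta\Delta,\qquad \vs\le C\rho .
\end{equation}

\subsection{A norm on increments}
If $\Delta\ge\eta$, the \emph{cells} $Q_i$ are the intervals $I_i$. Otherwise they are unions of consecutive $I_k$, with lengths between $\eta$ and $3\eta$, that partition $(0,1]$. Let $\alpha=H-\frac12$, and let $\|g\|_Q$ be the $H^\alpha(0,1)$ norm of $g$ after the interval $Q$ is rescaled to $(0,1)$. On the space $\cZ_i$ of vectors $z=(z_k)_{I_k\subset Q_i}$ define the Hilbert norm
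\[
|z|_{\cZ_i}=\frac{\ell}{\sqrt v}\,\min\Big\{\|g\|_{Q_i}:\ \int_{I_k}g=z_k\text{ for all }I_k\subset Q_i\Big\}.
\]
It equals $|z|/\sqrt v$ when $\Delta\ge\eta$. Let $\cZ=\bigoplus_i\cZ_i$, with dual $\cZ^*$. The minimizers define a linear right inverse $\Pi_0^+$ of $\Pi_0$.

A tensor $A$ with slots in $\cZ$ or $\cZ^*$ splits into blocks $A_{\mathbf i}$, with one cell index for each slot. For such a tensor, \emph{$A=O(\beta)$ has the stronger meaning} $\sum_{\mathbf i}\|A_{\mathbf i}\|_{\mathbb D^{k,p}}^2\le C_{k,p}\beta^2$. This is preserved by $\delta$, and by Schur's test it is preserved by any random matrix with blocks $O(e^{-\gamma|i-j|})$.

By \eqref{W3}, and because for $\Delta<\eta$ a cell lies within $3\eta$ of each of its points,
\begin{equation}\label{E1}
g_t=\cO(\beta_t)\quad\Longrightarrow\quad(\Pi_0g)_i=O\Big(v^{-1/2}\int_{Q_i}\beta_t\,dt\Big).
\end{equation}
The same holds for $\Pi$ and $\bar\Pi$. The Cauchy--Schwarz inequality and the choice of a step function $g$ give, respectively, the two bounds
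\begin{equation}\label{E2}
\frac{\ell}{Cv\Delta}\sum_k|z_k|^2\le|z|^2_{\cZ_i}\le\frac C{v_\Delta}\sum_k|z_k|^2,\qquad
v_\Delta:=v\Big(\frac\Delta\ell\Big)^{2H}\ge\epsilon\Delta^{2H}+\min(\Delta^2,\eta\Delta).
\end{equation}

Put $e_i(s)=e(\operatorname{dist}(s,Q_i))$. Call $P\in\cZ\otimes\fH_B$ \emph{local} if $P_{s,i}=O(\rho e_i(s))$. We have $\sum_ie_i\le C$ and $\int e_i\,d\nu\le C\ell/\eta$, while $\int e_ie_j\,d\nu\le Ce^{-\gamma|i-j|}$ for $i\ne j$. Let $P,P'$ be local, write $\langle P,P'\rangle=\int P_s\otimes P'_s\,\nu(ds)$, and let $b=O(\beta)$ in $\cZ^*\otimes\cH$. Then Schur's test and \eqref{scales} give
\begin{equation}\label{local}
\begin{gathered}
P=O(\rho/\sqrt\eta),\qquad b\cdot P=O(\mu\beta)\ \text{ in }\fH_B\otimes\cH,\qquad \langle P,P'\rangle=O(\sqrt N),\\
\langle P,P'\rangle_{ii}=O(\mu^2),\qquad \langle P,P'\rangle_{ij}=O(\rho^2e^{-\gamma|i-j|})\quad(i\ne j).
\end{gathered}
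\end{equation}
In the setting of Lemma \ref{L:Avg}, \eqref{E1} yields
\begin{equation}\label{avgZ}
\Pi_0g(x,Y)=\delta(P)+O(\rho)=O(\rho/\sqrt\eta),\qquad P\text{ local}.
\end{equation}
Changing $x$ by $\cO(\vs)$ changes $P$ by $\vs$ times a local element.

For regular $g$, both $D^BU_g$ and $K_g:=\sK U_g$ are local, and applying $D_{s'}$ multiplies their block bounds by $e(s-s')$. Put $\Gamma_g=\langle D^BU,K_g\rangle$, $K=K_c$ and $\Gamma=\Gamma_c$. Duality gives $E\Gamma_g=\cov(U,U_g)$. Differentiating $\Gamma_g$ and using \eqref{mehler}, we find
\begin{equation}\label{gamma}
\Gamma_g-E\Gamma_g=\delta(T),\quad T_{s,ij}=O(\rho^2e_i(s)e_j(s)),\qquad\text{so}\quad(\Gamma_g-E\Gamma_g)_{ij}=O(\rho e^{-\gamma|i-j|}).
\end{equation}

\subsection{The integration by parts formula}
Let $F\in C_b^\infty(\R^{mn})$ satisfy $EF(\bX)^2\le1$. All bounds below are uniform in such $F$. Define
\[
(\cS z)_k=\sum_{l\le k}J(t_k,t_l)z_l,\qquad
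F^{[j]}[z^1\otimes\dots\otimes z^j]=\nabla^jF(\bX)[\cS z^1,\dots,\cS z^j].
\]
Fix a direction $h$ in parameter space, and let a dot denote $h\cdot\nabla_\theta$ at fixed $(x,y)$. Variation of constants gives
\begin{equation}\label{dtheta}
h\cdot\nabla_\theta EF(\bX)=EF^{[1]}[\Pi\dot c(X,Y)].
\end{equation}
It also gives $D\bX=\cS\cD$, where $\cD\in\cZ\otimes\fH$ is defined by $\cD^B_s=\Pi(\nabla_yc(X,Y)D_sY)$ and $\cD^W\fh=\sqrt\epsilon\,\Pi\fh'$. By \eqref{close}, $\cD^B-D^BU$ is $\vs$ times a local element. Hence \eqref{local} and \eqref{gamma} imply
\begin{equation}\label{DK}
\big(\langle\cD^B,K\rangle-\cC_U\big)_{ij}=O\big((\rho+\vs)e^{-\gamma|i-j|}\big).
\end{equation}

Differentiating $(\cS z)_k=J(t_k,t_{k-1})(\cS z)_{k-1}+z_k$ shows that $D\cS=\cS\cA$, where
\[
(\cA z)_k=\big(DJ(t_k,t_{k-1})\big)(\cS z)_{k-1}.
\]
For $T\in\fH\otimes\cZ^{\otimes j}$, let $\cD T\in\cZ^{\otimes(j+1)}$ be the contraction over $\fH$. Let $\cA\cdot T\in\cZ^{\otimes j}$ be obtained by applying $\cA$ to one slot of $T$, contracting over $\fH$, and summing over the $j$ slots. Duality and the chain rule give
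\begin{equation}\label{key}
EF^{[j]}[\delta(T)]=EF^{[j+1]}[\cD T]+EF^{[j]}[\cA\cdot T].
\end{equation}

\begin{lemma}\label{L:Conn}
Let $T=(T^B,T^W)\in\fH\otimes\cZ^{\otimes j}$ with $j\le2$.
\begin{enumerate}
\item If $T^B=O(\beta)$ and $T^W=O(\beta')$, then $\cA\cdot T=O(\beta\rho/\mu+\beta'\sqrt\epsilon)$.
\item If $T^W=0$ and $T_{s,\mathbf i}=O(\beta_{\mathbf i}(s))$ with $\sup_s\sum_{\mathbf i}\beta_{\mathbf i}(s)\le C\beta$, then $\cA\cdot T=O(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Conn}]
By variation of constants,
\[
\cA z=\Pi\big(D[\nabla_xc(X_t,Y_t)]\,J(t,0)L_tz\big),\qquad L_tz=\sum_{t_l<t}J(0,t_l)z_l .
\]
Restrict $L_t$ to $\cZ_{i'}$. By the lower bound in \eqref{E2}, a sum of $q$ of its terms is $O(\sqrt{qv\Delta/\ell})$ in $\R^m\otimes\cZ_{i'}^*$. There are at most $3\ell/\Delta$ terms, so the restriction is $\cO(\sqrt v)$. Also $D_s[\nabla_xc]=\cO(\eta+e(t-s))$ and $D^W[\nabla_xc]=\cO(\sqrt\epsilon)$. Thus \eqref{E1} gives
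\[
\cA^B_{s,ii'}=O(\eta\ell+\eta e_i(s)),\qquad \cA^W_{ii'}=O(\ell\sqrt\epsilon).
\]
For fixed $s$ and $i'$, the first bound has $\ell^2$ norm at most $C\eta$ in $i$. Since $\nu$ has mass $1/\eta$, this proves (2). Summing over $i'$ as well gives $\cA^B=O(\sqrt{\eta/\ell})=O(\rho/\mu)$ and $\cA^W=O(\sqrt\epsilon)$. The Cauchy--Schwarz inequality now proves (1).
\end{proof}

The next lemma is the central estimate. It involves no norm of the derivatives of $F$.

\begin{lemma}\label{L:IBP}
If $j\le3$ and $A=O(\beta)$ in $\cZ^{\otimes j}$, then $|EF^{[j]}[A]|\le C\beta$. Moreover,
\begin{equation}\label{Clow}
|\cC^{-1/2}z|\le C|z|_{\cZ},\qquad\text{or equivalently}\qquad |b|_{\cZ^*}\le C|\cC^{1/2}b| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:IBP}]
We construct a random linear map $V:\cZ\to\fH$ with $\cD V=I$ such that $z=O(\beta)$ in $\cZ\otimes\cH$ implies $Vz=O(\beta)$. Given $V$, apply it to the first slot of $A$ and put $T=VA$. By \eqref{key},
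\[
EF^{[j]}[A]=EF^{[j-1]}[\delta(T)-\cA\cdot T].
\]
The new argument is $O(\beta)$ by Lemma \ref{L:Conn}. Induction reduces the claim to $j=0$, where it is the Cauchy--Schwarz inequality.

\emph{Step 1: shifting $W$.} Define
\[
V_0z=\epsilon^{-1/2}\int_0^\cdot J(t,t^+)(\Pi_0^+z)_t\,dt\in\fH_W,\qquad\text{so that}\quad \cD V_0=I .
\]
The process $J(t,t^+)$ has bounded variation. It is therefore a superposition of indicators of intervals with total weight $O(1)$, and such indicators are uniformly bounded multipliers of $H^\alpha$. So \eqref{W2} and the definition of the norm give
\[
V_0z=O\big(\epsilon^{-1/2}\ell^{1-H}\,\ell^{-1}\sqrt v\,\beta\big)=O(\Lambda\beta).
\]
If $\Lambda^2\le2$, take $V=V_0$. The same construction with $\bar J$ writes any $z$ as $(D^WG)\fh$ with $|\fh|_{\fH_W}\le C|z|_\cZ$. Since $\cC^{-1/2}D^WG$ is a contraction, \eqref{Clow} follows in this case.

\emph{Step 2: shifting $B$.} Let $\Lambda^2>2$, so that \eqref{caseB} holds. Let $\cC_0$ be the block diagonal part of $\cC_U$. By \eqref{GK} and Condition \ref{c:nondeg}, $\cC_0\ge(v/C)I$. The other blocks of $\cC_U$ are $O(\rho^2e^{-\gamma|i-j|})$ in $\cZ\otimes\cZ$, so $\cC\ge(v/C)I$, which is \eqref{Clow}.

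Put $V_1z=(\cC_0^{-1}z)\cdot K\in\fH_B$. Then $V_1z=O(\beta)$ by \eqref{local}. By \eqref{DK}, $\cD V_1=I-\mathcal E$ with $\mathcal E_{ij}=O(\rho e^{-\gamma|i-j|})$. Set
\[
V=V_1(I+\mathcal E+\dots+\mathcal E^{j_0-1})+V_0\mathcal E^{j_0}.
\]
Then $\cD V=I$, and $Vz=O((1+\Lambda\rho^{j_0})\beta)=O(\beta)$.
\end{proof}

\subsection{Perturbations of the drift}
We treat slowly varying and rapidly oscillating perturbations separately.

\begin{lemma}\label{L:Slow}
Let $g_t=O(\beta)$ with $\beta\le2$, and suppose that $g$ has bounded $2$-variation on $[0,1]$ in every $\mathbb D^{k,p}$. Then $EF^{[1]}[\Pi_0g]$ and the Euclidean vector $\cC^{-1/2}\Pi_0g$ are $O(\beta^{2-2H}/\vs)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Slow}]
If $\epsilon<\eta$, then $\Lambda^2>2$, and \eqref{caseB} gives $\Pi_0g=O(\beta/\sqrt\eta)$ in $\cZ$. Lemma \ref{L:IBP} applies. If $\epsilon\ge\eta$, write $\Pi_0g=\cD^W\fh$ with $\fh=\epsilon^{-1/2}\int_0^\cdot J(t,t^+)g_t\,dt$. By \eqref{W2} and \eqref{W3} on the single interval $[0,1]$, we have $\fh=O(\beta^{2-2H}/\sqrt\epsilon)$. The first claim follows because $EF^{[1]}[\cD^W\fh]=E[F\delta(\fh)]$. For the second, use $\bar J$ and $D^WG$ in place of $J$ and $\cD^W$.
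\end{proof}

\begin{lemma}\label{L:Fast}
If $g$ is regular and centered, then
\[
EF^{[1]}[\Pi g(X,Y)]=EF^{[2]}[\cov(U,U_g)]+O\big((\rho+\vs)\sqrt N\big)=O(\sqrt N).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Fast}]
Apply \eqref{avgZ} to the slow process $(X_t,J(t^+,t))$ and compare it with $(\bar X_t,\bar J(t^+,t))$. This gives $\Pi g(X,Y)=\delta(P)+O(\rho)$, where $P-K_g$ is $\vs$ times a local element. By \eqref{key} and Lemmas \ref{L:Conn}(2) and \ref{L:IBP},
\[
EF^{[1]}[\Pi g(X,Y)]=EF^{[2]}[\langle\cD^B,P\rangle]+O(\rho)=EF^{[2]}[\Gamma_g]+O(\vs\sqrt N).
\]
Now apply \eqref{key} with $T$ from \eqref{gamma}. Lemma \ref{L:Conn}(2) gives $\cA\cdot T=O(\rho^2)$. The tensor $\cD T$ has blocks
\[
O\Big(\rho^3\int e_le_ie_j\,d\nu\Big)=O\big(\rho\mu^2e^{-\gamma(|l-i|+|i-j|)}\big),
\]
so $\cD T=O(\rho\mu^2/\sqrt\ell)=O(\rho\sqrt N)$. By Lemma \ref{L:IBP}, we may therefore replace $\Gamma_g$ by its mean. That mean is $O(\sqrt N)$ by \eqref{local}.
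\end{proof}

\section{Approximation of the score}\label{S:Score}

The \emph{score} of the experiment is the vector $S_\theta\in L^2(P_\theta)$ such that $\nabla_\theta E_\theta F=E_\theta[FS_\theta]$ for all $F\in C_b^\infty$. Its existence is part of Theorem \ref{T:Score}. To approximate it, define the residuals $Z_k=X_{t_k}-\varphi_\Delta(X_{t_{k-1}})$. For a direction $h$, put
\begin{equation}\label{weights}
\dm=\bar\Pi\dot{\bar c}(\bar X),\quad \dot\cC=\cov(U,U_{\dot c})+\cov(U_{\dot c},U),\quad a=\cC^{-1}\dm,\quad M=\cC^{-1}\dot\cC\,\cC^{-1}.
\end{equation}
These are linear in $h$. Define the vector $\Psi(\theta)$ and the symmetric matrix $\cI(\theta)$ by
\begin{align}
h\cdot\Psi(\theta)&=\Phi(\theta;a,M):=a\cdot Z+\tfrac12\big(Z^TMZ-\tr(M\cC[\hat X])\big),\label{Psi}\\
h^T\cI(\theta)h&=\dm^T\cC^{-1}\dm+\tfrac12\tr\big[(\cC^{-1}\dot\cC)^2\big].\label{Info}
\end{align}
Thus $\Psi$ is a smooth function of $\theta$ and the data. It involves the fast process only through its invariant law and its two-time covariances. Set $\omega=\rho+\vs^{1-H}$, which tends to zero under Condition \ref{c:regime}.

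\begin{theorem}[Approximation of the score]\label{T:Score}
Assume Conditions \ref{c:reg}--\ref{c:regime}. The score exists and, uniformly in $\theta\in\Theta$,
\[
\|S_\theta-\Psi(\theta)\|_{L^2(P_\theta)}\le\frac{C\omega}r,\qquad
\big|E_\theta[S_\theta S_\theta^T]-\cI(\theta)\big|\le\frac{C\omega}{r^2},\qquad |\cI(\theta)|\le\frac C{r^2}.
\]
Moreover, $E_\theta\exp(irh\cdot\Psi(\theta))-\exp(-\frac12r^2h^T\cI(\theta)h)\to0$ uniformly for bounded $h$.
\end{theorem}

\begin{remark}
In $\dot\cC$ the slow path is held fixed, and the quadratic form in \eqref{Psi} is centered along the observed path $\hat X$. Centering along $\bar X$ would in general cause an error of order $\vs N$. This exceeds $1/r$ precisely when $N$ dominates in \eqref{rate}.
\end{remark}

We prepare the proof with two lemmas, under the same conditions. Call a deterministic pair $(a,M)$, with $M$ symmetric, \emph{admissible} if
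\[
|\cC^{1/2}a|\le C/\vs,\qquad \|\cC^{1/2}M\cC^{1/2}\|\le C\mu^2,\qquad |\cC^{1/2}M\cC^{1/2}|\le C\sqrt N .
\]
For bounded $h$, the pair in \eqref{weights} is admissible by Lemma \ref{L:Slow}, \eqref{local} and \eqref{Clow}. By \eqref{Clow}, the bilinear form $M(z,z')=z^TMz'$ of an admissible pair has norm at most $C\mu^2$ on $\cZ$. Put
\[
\Phi_0(a,M)=a\cdot\xi+\tfrac12\big(\xi^TM\xi-\tr(M\cC)\big),\qquad \bK=(K,D^WG)\in\cZ\otimes\fH,
\]
so that $\xi=\delta(\bK)$. For $b\in\cZ^*\otimes\cH$, write $b=O_\star(\beta)$ if both $b$ and the Euclidean vector $\cC^{1/2}b$ are $O(\beta)$. For deterministic $b$, the second bound implies the first.

\begin{lemma}\label{L:Stein}
\begin{enumerate}
\item If $b=O_\star(\beta)$, then $b\cdot\bK=O(\beta)$ and $\cD(b\cdot\bK)=\cC b+O(\omega\beta)$.
\item If $b$ is deterministic, then $b\cdot\xi=O(|\cC^{1/2}b|)$.
\item If $(a,M)$ is admissible, then $M\xi=O_\star(\sqrt N)$ and
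\[
\Phi_0(a,M)=\delta\big((a+\tfrac12M\xi)\cdot\bK\big)+O(\rho\sqrt N)=O(1/r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Stein}]
(1) The $B$-component of $b\cdot\bK$ is $O(\mu\beta)$ by \eqref{local}. The $W$-component is the image of $\cC^{1/2}b$ under a deterministic contraction. On $I_k$ we have $(J-\bar J)(t_k,t)=O(\min(\Delta,\vs))$. By \eqref{W1}, the $k$th coordinate of $\cD^W-D^WG$ is $O(\sqrt\epsilon\Delta^H\min(\Delta,\vs))$. Since $n\min(\Delta,\vs)^2\le\vs$, \eqref{E2} gives $\cD^W-D^WG=O(\sqrt\vs)$ in $\cZ\otimes\fH_W$. Together with \eqref{DK}, this proves (1).

(2) This follows from (1), since $b\cdot\xi=\delta(b\cdot\bK)$.

(3) Apply (2) to $\cC^{1/2}M\xi$ and to each block of $M\xi$, and use \eqref{Clow}. This gives $M\xi=O_\star(\sqrt N)$. The product rule for $\delta$ yields
\[
\xi^TM\xi-\tr(M\cC)=\delta(M\xi\cdot\bK)+\tr M(\Gamma-E\Gamma).
\]
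Moreover,
\[
D_{s'}\tr(M\Gamma)=\int\big[M(D_{s'}D_sU,K_s)+M(D_sU,D_{s'}K_s)\big]\nu(ds)=O(\mu^2\rho^2).
\]
By \eqref{mehler}, $\tr M(\Gamma-E\Gamma)=O(\mu^2\rho^2/\sqrt\eta)=O(\rho\sqrt N)$.
\end{proof}

The variable $\Phi_0$ is not a function of the data. The next lemma shows that $\Phi$ is close to it.

\begin{lemma}\label{L:Obs}
For deterministic $b$, we have $b\cdot(Z-\xi)=O(\omega|\cC^{1/2}b|)$. For admissible $(a,M)$, we have $MZ=O_\star(\sqrt N)$ and $\Phi(\theta;a,M)=\Phi_0(a,M)+O(\omega/r)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Obs}]
\emph{Step 1: the residuals.} On $I_k$, the difference $\chi=X-\hat X$ starts at zero and ends at $Z_k$. By \eqref{lln} and Gronwall's lemma, $\chi_t=O(\sqrt{v_\Delta})$. By \eqref{close},
\[
d\chi=\big(\nabla\bar c(\bar X)\chi+\tilde c(X,Y)+O(\vs\sqrt{v_\Delta})\big)dt+\sqrt\epsilon\,dW .
\]
Solving this equation and using \eqref{E2}, we get in $\cZ$
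\[
Z=G+\bar\Pi\tilde c(X,Y)+O(\vs\sqrt\Delta)=G+\bar\Pi\tilde c(\hat X,Y)+O(\sqrt\Delta).
\]
Let $\hat\xi=G+U_c[x]|_{x=\hat X}$. The mean of $\tilde c(x_t,Y_t)$, evaluated at $x=\hat X$, is $\cO(e(t))$. Hence $Z-\hat\xi=O(\rho+\sqrt\Delta)$.

By \eqref{avgZ} and \eqref{close}, both $Z-\xi$ and $\hat\xi-\xi$ have the form $\vs\delta(P)+O(\rho+\vs)$ with $P$ local. For deterministic $b$, \eqref{local} gives $b\cdot\delta(P)=\delta(b\cdot P)=O(|b|_{\cZ^*})$. This proves the first claim. Applied blockwise, it also gives
\begin{equation}\label{Mdiff}
M(Z-\xi)=O_\star(\omega\sqrt N),\qquad M(\hat\xi-\xi)=O_\star(\omega\sqrt N).
\end{equation}
In particular $MZ=O_\star(\sqrt N)$. Since $\Delta N\le1\le\vs/r$,
\[
Z^TMZ-\hat\xi^TM\hat\xi=O\big((\rho+\sqrt\Delta)\sqrt N\big)=O(\omega/r).
\]

\emph{Step 2: centering the quadratic form.} For $\bx\in\R^{mn}$, let $\hat x$ be built from $\bx$ as $\hat X$ is built from $\bX$. Consider the random field
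\[
\phi(\bx)=\tfrac12M(G+U_c[\hat x],G+U_c[\hat x])-\tfrac12M(\xi,\xi).
\]
Its conditional mean given $W$ is $\frac12\tr M(\cC[\hat x]-\cC)$. It remains to show that the last two terms of \eqref{subst}, evaluated at $\bX$, are $O(\omega\sqrt N)$.

By \eqref{mehler}, it suffices to fix $u$ and estimate the corresponding expressions with $Y^u$ in place of $Y$. Mark such expressions by a superscript $u$. The derivative of $\hat X$ with respect to $B^u/\sqrt\eta$ is $uD^B\hat X$. So $\hat X$ and $\eta^{-1}D_s\hat X$ are slow relative to $B^u$, and \eqref{avgZ} and the second bound in \eqref{Mdiff} remain valid.

Let $\hat P_s=\bar\Pi(\nabla_yc(\hat X,Y^u)(D_sY)^u)$, and define $\bar P$ in the same way with $\bar X$. Then $\hat P$ and $(\hat P-\bar P)/\vs$ are local. The integrand of the divergence term is
\[
M(\hat P,\hat\xi^u)-M(\bar P,\xi^u)=M(\hat P,\hat\xi^u-\xi^u)+M(\hat P-\bar P,\xi^u).
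\]
This is $O(\omega\sqrt N)$ in $\fH_B$, by \eqref{local} and \eqref{Mdiff}.

The last term of \eqref{subst} corresponds to $M(\bar\Pi g,\hat\xi^u)+\int M(\hat P_s,R_s)\nu(ds)$, where
\[
g_t=\int\nabla_x\nabla_yc(\hat X_t,Y^u_t)\big[D_s\hat X_t,(D_sY_t)^u\big]\nu(ds),\qquad
R_s=\bar\Pi\big(\nabla_x\tilde c(\hat X,Y^u)D_s\hat X\big)+O(\eta\rho).
\]
We have $g_t=\cO(\eta)$, so $\bar\Pi g=O(\rho\sqrt\ell)$ and $M(\bar\Pi g,\hat\xi^u)=O(\rho\sqrt N)$. Applying \eqref{avgZ} to the slow process $(\hat X_t,\eta^{-1}D_s\hat X_t,\bar J(t^+,t))$ gives $R_s=O(\rho\sqrt\eta)$. The integral is therefore $O(\eta^{-1}\mu^2\rho^2\sqrt\eta)=O(\rho\sqrt N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Score}]
Take $(a,M)$ from \eqref{weights}. Its admissibility gives the bound on $\cI$. Split $\dot c=\dot{\bar c}+\dot{\tilde c}$ in \eqref{dtheta}. Lemma \ref{L:Slow}, with $\beta=\vs$, applies to $\Pi\dot{\bar c}(X)-\dm$, and Lemma \ref{L:Fast} applies to $\dot{\tilde c}$. Since $F^{[2]}$ is symmetric,
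\begin{equation}\label{side1}
h\cdot\nabla_\theta EF=EF^{[1]}[\dm]+\tfrac12EF^{[2]}[\dot\cC]+O(\omega/r).
\end{equation}
On the other hand, \eqref{key} with $j=0$ and Lemmas \ref{L:IBP} and \ref{L:Stein} give
\[
E[F\Phi_0]=EF^{[1]}[\dm]+\tfrac12EF^{[1]}[\dot\cC\cC^{-1}\xi]+O(\omega/r).
\]
Write $\dot\cC\cC^{-1}\xi=\delta(T)$ with $T=b\cdot\bK$ and $b=\cC^{-1}\dot\cC\in\cZ^*\otimes\cZ$. By \eqref{local} and \eqref{Clow}, $b=O_\star(\sqrt N)$. So $T^B=O(\mu\sqrt N)$ and $T^W=O(\sqrt N)$, and Lemma \ref{L:Conn}(1) gives $\cA\cdot T=O(\omega\sqrt N)$. Also $\cD T=\dot\cC+O(\omega\sqrt N)$ by Lemma \ref{L:Stein}. Thus \eqref{key} shows that $E[F\Phi_0]$ has the expansion \eqref{side1} as well. By Lemma \ref{L:Obs} and homogeneity in $F$,
\[
\big|h\cdot\nabla_\theta E_\theta F-E_\theta[F\,h\cdot\Psi(\theta)]\big|\le C\omega r^{-1}\|F\|_{L^2(P_\theta)} .
\]
The Riesz representation theorem gives the existence of $S_\theta$ and the first estimate.

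Now let $w=(a+\frac12M\xi)\cdot\bK$, so that $\Phi_0=\delta(w)+O(\omega/r)$. By \eqref{gamma},
\begin{align*}
\langle D\Phi_0,w\rangle_\fH&=(a+M\xi)^T(\cC+\Gamma-E\Gamma)(a+\tfrac12M\xi)\\
&=a^T\cC a+\tfrac32a^T\cC M\xi+\tfrac12\xi^TM\cC M\xi+O(\rho r^{-2})\\
&=h^T\cI h+\Phi_0(\tfrac32M\cC a,M\cC M)+O(\rho r^{-2}).
\end{align*}
The pair in the last line is admissible, so the sum is $h^T\cI h+O(\omega r^{-2})$. Duality now gives $E\Phi_0^2=h^T\cI h+O(\omega r^{-2})$, and hence the second estimate. It also shows that $p(t)=E\exp(itr\Phi_0)$ satisfies $p'(t)=-tr^2(h^T\cI h)p(t)+O(\omega)$ on $[0,1]$. Solving this equation and using Lemma \ref{L:Obs} proves the last claim.
\end{proof}

\section{Local asymptotic normality and efficient drift estimation}\label{S:LAN}

Fix $\theta_0\in\Theta$ and write $\cI=\cI(\theta_0)$. We need an identifiability condition.

\begin{condition}\label{c:ident}
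There is $\gamma_1>0$ such that $\frac1n\sum_k|\bar X^\vartheta_{t_k}-\bar X^{\theta_0}_{t_k}|^2\ge\gamma_1|\vartheta-\theta_0|^2$ for all $\vartheta\in\bar\Theta$, along the sequence of Condition \ref{c:regime}. If $\vs^2N$ is unbounded, then in addition $t\mapsto\dot\Sigma_{\theta_0}(\bar X^{\theta_0}_t)$ is not identically zero for any direction $h\ne0$.
\end{condition}

\begin{theorem}[Local asymptotic normality]\label{T:LAN}
Assume Conditions \ref{c:reg}--\ref{c:ident}. The eigenvalues of $r^2\cI$ are bounded away from zero and infinity. Under $P_{\theta_0}$, the vector $\cI^{-1/2}\Psi(\theta_0)$ converges in distribution to $\mathcal N(0,I)$, and for every bounded sequence $h$,
\[
\log\frac{dP_{\theta_0+\cI^{-1/2}h}}{dP_{\theta_0}}=h\cdot\cI^{-1/2}\Psi(\theta_0)-\tfrac12|h|^2+o_P(1).
\]
\end{theorem}

Let $\tilde\theta$ minimize $\sum_k|X_{t_k}-\bar X^\vartheta_{t_k}|^2$ over $\vartheta\in\bar\Theta$. This is the trajectory-fitting estimator of \cite{BGS}. Let $\hat\theta$ be a zero of $\Psi$ in $\bar\Theta$ closest to $\tilde\theta$, chosen measurably, with $\hat\theta=\tilde\theta$ if there is no zero.

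\begin{theorem}[Efficiency]\label{T:Eff}
Assume Conditions \ref{c:reg}--\ref{c:ident}. Under $P_{\theta_0}$,
\[
\cI^{1/2}(\hat\theta-\theta_0)=\cI^{-1/2}\Psi(\theta_0)+o_P(1)\longrightarrow\mathcal N(0,I)\quad\text{in distribution}.
\]
Let $\mathcal L\ge0$ be bounded and continuous, with convex symmetric sublevel sets, and let $\theta_h=\theta_0+\cI^{-1/2}h$. Every sequence of estimators $\theta^*$ based on $\bX$ satisfies
\[
\lim_{R\to\infty}\liminf\ \sup_{|h|\le R}E_{\theta_h}\mathcal L\big(\cI^{1/2}(\theta^*-\theta_h)\big)\ge\int\mathcal L\,d\mathcal N(0,I),
\]
and $\hat\theta$ attains equality. In particular, $r$ is the optimal rate.
\end{theorem}

The proofs require control of $\Psi$ away from the true parameter.

\begin{lemma}\label{L:Deriv}
Assume Conditions \ref{c:reg}--\ref{c:regime}. Under $P_\theta$, we have $\nabla\Psi(\theta)=-\cI(\theta)+O(\omega r^{-2})$ and $E\sup_{\vartheta\in\Theta}|\nabla^2\Psi(\vartheta)|\le Cr^{-2}$. The functions $\vartheta\mapsto r^2\cI(\vartheta)$ are uniformly Lipschitz.
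\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Deriv}]
Let $\partial^j$ denote a derivative of order $j\ge1$ in $\vartheta$, with the data fixed.

\emph{The weights.} Since $\partial^j\bar J(t^+,t)=O(\Delta)$, \eqref{W1} and \eqref{E2} give $\partial^jG=O(\sqrt\Delta)$ in $\cZ$. As $\cov(\cC^{-1/2}G)\le I$, it follows that
\begin{equation}\label{dCG}
|\cC^{-1/2}(\partial^j\cC_G)\cC^{-1/2}|\le C\sqrt\Delta .
\end{equation}
The derivatives of $\cC_U$ and $\dot\cC$ are finite sums of terms $E\langle P,P'\rangle$ with $P,P'$ local. So $-C\cC\le\partial^j\cC\le C\cC$, and the quadratic forms $\cC_\vartheta$, $\vartheta\in\bar\Theta$, are uniformly equivalent. Lemma \ref{L:Slow} gives $|\cC^{-1/2}\partial^j\dm|\le C/\vs$. Hence the weights \eqref{weights} at any $\vartheta$, and all their derivatives, are admissible at $\theta$. This also proves the Lipschitz bound.

\emph{The residuals.} We have $\partial^jZ=-\Pi_0\partial^j[\bar c_\vartheta(\hat X^\vartheta)]$. The integrand is a regular function of $(t-t^-,X_{t^-})$, so Lemma \ref{L:Slow} applies. For the first derivative in the direction $h$ at $\vartheta=\theta$, replacing $X$ by $\bar X$ gives exactly $-\dm$. Hence
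\begin{equation}\label{dZ}
\cC^{-1/2}\partial^jZ(\vartheta)=O(1/\vs),\qquad \cC^{-1/2}\big(\partial Z(\theta)+\dm\big)=O(\omega/\vs).
\end{equation}

\emph{The centering.} The matrix $\cC_\vartheta[\hat X^\vartheta]-\cC_G$ and its derivatives are sums of terms $\langle P,P'\rangle$, with $P,P'$ local, averaged over an independent copy of $B$. They are $O(\sqrt N)$. In the first derivative at $\theta$, differentiating $\bar J(t^+,t)$ or $\hat X^\vartheta$ produces a factor $\cO(\ell)$. Differentiating $c_\vartheta$ produces $\dot\cC+O(\vs\sqrt N)$, by \eqref{close}. Using \eqref{dCG} and $\ell N\le1$, we obtain for admissible $(a',M')$
\begin{equation}\label{dC}
\tr\big(M'\partial^j\cC_\vartheta[\hat X^\vartheta]\big)=O(N+1),\qquad
\tr\big(M'\partial\cC_\vartheta[\hat X^\vartheta]\big)\big|_{\vartheta=\theta}=\tr(M'\dot\cC)+O(\vs N+1).
\end{equation}

\emph{Conclusion.} Lemmas \ref{L:Stein} and \ref{L:Obs} give $\Phi(\theta;a',M')=O(1/r)$, $\cC^{1/2}M'Z(\theta)=O(\sqrt N)$ and $M'(\dm,Z(\theta))=O(1/\vs)$. By \eqref{dZ}, $\cC^{1/2}M'Z(\vartheta)=O(1/r)$ for all $\vartheta$. So \eqref{dZ} and \eqref{dC} show that $\Phi(\vartheta;a',M')$ and all its derivatives are $O(r^{-2})$, and that
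\[
\partial\Phi(\theta;a',M')=-a'\cdot\dm-\tfrac12\tr(M'\dot\cC)+O(\omega r^{-2}).
\]
Since $\Phi$ is linear in the weights, Leibniz's rule gives the formula for $\nabla\Psi(\theta)$ and shows that all derivatives of $\Psi$ are $O(r^{-2})$. The Sobolev embedding on $\Theta$ bounds the supremum.
\end{proof}

Here and in Section \ref{S:TV} we use the Haar functions of step $l$,
\[
\psi_j=1_{(2jl,(2j+1)l]}-1_{((2j+1)l,(2j+2)l]},\qquad 0\le j<\lfloor1/(2l)\rfloor .
\]
The integrals $\int\psi_jdW$ are second differences of fBm, so
\begin{equation}\label{haar}
\Big|\cov\Big(\int\psi_jdW,\int\psi_{j'}dW\Big)\Big|\le Cl^{2H}(1+|j-j'|)^{2H-4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:LAN}]
\emph{Step 1: the size of $\cI$.} Let $|h|=1$, and define $\bar\cS$ like $\cS$, with $\bar J$ in place of $J$. Each coordinate of $\bar\cS\xi$ has variance at most $C\vs^2$, so $|(\bar\cS z)_k|\le C\vs|\cC^{-1/2}z|$. Since $(\bar\cS\dm)_k=h\cdot\nabla_\theta\bar X_{t_k}$, Condition \ref{c:ident} shows that the first term of \eqref{Info} is at least $\vs^{-2}/C$. This suffices when $\vs^2N$ is bounded. Otherwise we may assume that $\ell\le1/N$ is small.

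Take $l$ to be a multiple of $\Delta$ between $A\ell$ and $2A\ell$, where $A$ is a large constant. Put
\[
w_jz=\sum_k\psi_j(t_k)z_k,\qquad M_0=\sum_jw_j^T\dot\Sigma(\bar X_{2jl})w_j .
\]
By the differentiated form of \eqref{GK}, and because $\bar J(t^+,t)=I+O(\Delta)$,
\[
\tr(M_0\dot\cC)=\eta\Big(\int_0^1|\dot\Sigma(\bar X_t)|^2dt+O(A^{-1}+l)\Big)\ge\eta/C .
\]
We have $w_jG=\sqrt\epsilon\int\psi_jdW+O(\Delta\sqrt\epsilon\,l^H)$ and $|w_j\cC_Uw_{j'}^T|\le C\eta le^{-\gamma|j-j'|}$. With \eqref{haar}, this gives
\[
|\cC^{1/2}M_0\cC^{1/2}|^2\le C\sum_{j,j'}|w_j\cC w_{j'}^T|^2\le Cv^2/\ell .
\]
By the Cauchy--Schwarz inequality, $\tr[(\cC^{-1}\dot\cC)^2]\ge\eta^2\ell/(Cv^2)=N/C$. The upper bound on $\cI$ and the central limit theorem follow from Theorem \ref{T:Score}.

\emph{Step 2: the likelihood ratio.} Let $L=h\cdot\cI^{-1/2}\Psi(\theta_0)$. For $u\in[0,1]$, let $E_u$ be the expectation under the parameter $\theta_0+u\cI^{-1/2}h$. Apply Theorem \ref{T:Score} and Lemma \ref{L:Deriv} at this parameter. Taylor's formula for $\Psi$ gives, uniformly in $u$ and $F\in C_b^\infty$,
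\[
\Big|\frac d{du}E_uF-E_u\big[F(L-u|h|^2)\big]\Big|\le o(1)\sup|F| .
\]
Fix a nonnegative $\chi\in C_c^\infty(\R)$. For $F\in C_c^\infty$, put $F_u=F\chi(L)\exp(-uL+u^2|h|^2/2)$. Since $\partial_uF_u=-(L-u|h|^2)F_u$, the total derivative of $E_uF_u$ is at most $o(1)\sup|F|$. Integrate in $u$ and take the supremum over $|F|\le1$ to obtain
\[
E_0\Big[\chi(L)\Big|e^{-L+|h|^2/2}\frac{dP_{\theta_0+\cI^{-1/2}h}}{dP_{\theta_0}}-1\Big|\Big]\to0 .
\]
As $L$ is tight and $\chi$ is arbitrary, the expansion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Eff}]
Condition \ref{c:ident} and \eqref{close} give $\tilde\theta-\theta_0=O_P(\vs)$. By Lemma \ref{L:Deriv}, the map $\vartheta\mapsto\vartheta+\cI^{-1}\Psi(\vartheta)$ has Lipschitz constant $o_P(1)$ on the ball of radius $\sqrt\vs$ about $\theta_0$. It moves $\theta_0$ by $O_P(r)$. So, with probability tending to one, $\Psi$ has exactly one zero in this ball, and that zero is $\theta_0+\cI^{-1}\Psi(\theta_0)+o_P(r)$. Since $r\le\vs\ll\sqrt\vs$, it is the zero closest to $\tilde\theta$.

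The lower bound is the H\'ajek--Le Cam minimax theorem for locally asymptotically normal experiments \cite[Theorem 3.11.5]{VW}. By Theorem \ref{T:LAN} and Le Cam's third lemma, $\cI^{1/2}(\hat\theta-\theta_h)$ converges to $\mathcal N(0,I)$ under $P_{\theta_h}$ for every bounded sequence $h$. This gives equality.
\end{proof}

\section{Averaging in total variation}\label{S:TV}

We now consider the whole path, and we drop Condition \ref{c:regime}. For $u\in[0,1]$, let $X^u$ solve \eqref{model} with drift $\bar c+u\tilde c$, and let $\mathbb P_u$ be its law on $C([0,1];\R^m)$. Thus $\mathbb P_1$ is the law of the slow motion and $\mathbb P_0$ is the law of the averaged equation. Set
\[
\kappa=\eta^{3/2-2H}/\epsilon .
\]

\begin{theorem}[Sharp averaging in total variation]\label{T:TV}
Assume Conditions \ref{c:reg} and \ref{c:nondeg}. There are $C,\eta_0>0$ such that, for all $\epsilon\le1$ and $\eta\le\eta_0$,
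\[
C^{-1}\min(1,\kappa)\le d_{TV}(\mathbb P_1,\mathbb P_0)\le C\min(1,\kappa).
\]
If $\eta\to0$ and $\kappa\to\infty$, then $d_{TV}(\mathbb P_1,\mathbb P_0)\to1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:TV}]
\emph{Step 1: the upper bound.} Suppose $\kappa\le\eta^{-1/2}$ and take any $n>1/\eta$. Then $\Lambda^2\le2$ and $N\le\kappa^2$. So Section \ref{S:IBP} applies, uniformly in $u$, without Conditions \ref{c:nondeg} and \ref{c:regime}. Treat $u$ as the parameter. By \eqref{dtheta} and Lemma \ref{L:Fast} with $g=\tilde c$,
\begin{equation}\label{hell}
|EF(X^1)-EF(X^0)|\le C\kappa\int_0^1\|F\|_{L^2(\mathbb P_u)}du
\end{equation}
for every smooth bounded function $F$, with bounded derivatives, of the values on the grid. The constant does not depend on $n$. By density, \eqref{hell} holds for all $F\in L^2(\mathbb P_0+\mathbb P_1+\int\mathbb P_u\,du)$. This proves the upper bound.

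\emph{Step 2: a test statistic.} For a path $x$ let $\zeta_t=x_t-\int_0^t\bar c(x_s)ds$. Take Haar functions of step $l=A\eta$, with $A\ge1$ fixed, and put
\[
R_t(x)=\frac1\eta\sum_{(2j+2)l\le t}\Big[\Big(\int\psi_jd\zeta\Big)^{\otimes2}-\epsilon E\Big(\int\psi_jdW\Big)^{\otimes2}\Big].
\]
For $x=X^u$ we have $\int\psi_jd\zeta=\sqrt\epsilon\int\psi_jdW+uV_j$, where $V_j=\int\psi_j\tilde c(X^u,Y)dt$. Expanding the square gives
\[
R_t(X^u)=\kappa^{-1}R^{(0)}+uR^{(1)}+u^2R^{(2)} .
\]
The term $R^{(0)}$ is centered and belongs to the second Wiener chaos. By \eqref{haar}, it is $O(1)$.

For the cross term, put $\psi=\sum_j(\int\psi_jdW)\psi_j$. This function is $O(\eta^H)$ and does not depend on $B$. Lemma \ref{L:Avg} therefore gives
\[
\int\psi_t\otimes\tilde c(X^u_t,Y_t)dt=\delta\Big(\int\psi_t\otimes k_t\,dt\Big)+\int\psi_t\otimes b_t\,dt=O(\eta^{H+1/2}).
\]
Hence $R^{(1)}=O(\eta^{H-1/2})$.

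Finally, $R^{(2)}=\eta^{-1}\sum_jV_j^{\otimes2}=O(1)$. Freezing $X^u$ at time $2jl$ inside $V_j$ changes $R^{(2)}$ by $O(\eta^H)$. After freezing, condition on $W$ and on $B$ up to time $2jl$. By the Markov property of $Y$ and \eqref{GK}, the conditional mean of $V_j^{\otimes2}$ is $2l\eta\Sigma(X^u_{2jl})$ plus an error of $L^2$ norm at most $C\eta^2$, with $C$ independent of $A$. The remaining martingale differences contribute at most $C_A\sqrt\eta$ to $R^{(2)}$ in $L^2$. Consequently, uniformly in $\epsilon$ and $\theta$,
\begin{equation}\label{Rlim}
\limsup_{\eta\to0}\Big\|R_t(X^1)-\kappa^{-1}R^{(0)}-\int_0^t\Sigma(X^1_s)ds\Big\|_{L^2}\le\frac CA,\qquad R_t(X^0)=\kappa^{-1}R^{(0)} .
\end{equation}

\emph{Step 3: the lower bound.} The variables $\sup_t|X^1_t|$ are tight, and $\tr\Sigma$ is positive and continuous. So $\int_0^1\tr\Sigma(X^1)$ is bounded away from zero in probability. Let $\eta\to0$ and $\kappa\to\infty$. By \eqref{Rlim}, the event $\{\tr R_1>b\}$ has $\mathbb P_0$-probability tending to zero for every $b>0$. Its $\mathbb P_1$-probability is eventually as close to one as we wish, if $b$ is chosen small and then $A$ large. This proves the last claim. In particular, there is $\kappa_0$ such that $d_{TV}\ge1/2$ when $\kappa\ge\kappa_0$ and $\eta$ is small.

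Now let $\kappa\le\kappa_0$ and $q=\kappa\tr R_1$. For $A$ large and $\eta$ small, \eqref{Rlim} gives $Eq(X^1)-Eq(X^0)\ge b\kappa$ for some $b>0$. Also $\sup_uEq(X^u)^4\le C$. Let $q_L$ be $q$ truncated at $\pm L$. Then $\|q-q_L\|_{L^2(\mathbb P_u)}\le C/L$, and \eqref{hell} applied to $q-q_L$ gives
\[
2L\,d_{TV}(\mathbb P_1,\mathbb P_0)\ge Eq_L(X^1)-Eq_L(X^0)\ge(b-C/L)\kappa .
\]
A large fixed $L$ completes the proof.
\end{proof}

\begin{corollary}[Estimation at a fixed noise level]
Assume Condition \ref{c:reg}, fix $\epsilon$, and suppose that $\theta\mapsto\Sigma_\theta(x_0)$ is injective on $\bar\Theta$. As $\eta\to0$, a consistent estimator of $\theta$ based on the path $(X_t)_{t\le1}$ exists if and only if $H>3/4$.
\end{corollary}

\begin{proof}
Let $H\le3/4$, so that $\kappa$ is bounded. As in Step 1 above, \eqref{dtheta} and Lemmas \ref{L:Slow} and \ref{L:Fast} show that the path laws at $\theta$ and $\theta'$ are within $C|\theta-\theta'|$ in total variation, uniformly in small $\eta$. This rules out consistency.

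Let $H>3/4$, so that $\kappa\to\infty$. Since $\int\psi_j\bar c(X)dt=O(\eta^{1+H})$, replacing $\zeta$ by $x$ in the definition of $R_t$ changes $R_t(X)$ by $O(\eta^{2H-1})$. The new statistic does not involve $\theta$. By \eqref{Rlim}, whose proof did not use Condition \ref{c:nondeg}, $t^{-1}R_t\to\Sigma_\theta(x_0)$ in probability when $A\to\infty$ and $t\to0$ slowly enough. A minimizer of $|t^{-1}R_t-\Sigma_\vartheta(x_0)|$ over $\vartheta\in\bar\Theta$ is then consistent.
\end{proof}

\section{Examples}\label{S:Ex}

\subsection{A fixed number of observations}
Let $n$ be fixed and $\eta/\epsilon\to\lambda^2<\infty$, as in \cite[Section 5]{BGS}. By \eqref{GK}, $\epsilon^{-1}\bar\cS\cC\bar\cS^T$ converges to the covariance matrix $\Xi$ of the limiting fluctuations at the observation times. The second term of \eqref{Info} is bounded, so
\[
\epsilon\cI\to(\nabla_\theta\bar{\mathbf X})^T\,\Xi^{-1}\,(\nabla_\theta\bar{\mathbf X}),\qquad \bar{\mathbf X}=(\bar X_{t_k})_{k\le n}.
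\]
The inverse of this matrix is the limiting covariance of the minimum contrast estimator of \cite{BGS} with the correct Hurst index. When the conditions of both papers hold, that covariance is therefore optimal for the exact model.

\subsection{Frequent observations}
Under Condition \ref{c:regime}, the additional information in \eqref{rate} is
\[
N\asymp\begin{cases}
n & \text{if } n\le1/\eta\text{ and }\eta n^{2H-1}\ge\epsilon,\\
\eta^2n^{4H-1}/\epsilon^2 & \text{if } n\le1/\eta\text{ and }\eta n^{2H-1}\le\epsilon,\\
\eta^{3-4H}/\epsilon^2 & \text{if } n\ge1/\eta .
\end{cases}
\]
Consider the non-Gaussian system
\[
dX_t=(\theta Y_t^2-X_t)dt+\sqrt\epsilon\,dW_t,\qquad dY_t=-\eta^{-1}Y_t\,dt+\eta^{-1/2}dB_t,\qquad \bar\Theta\subset(0,\infty).
\]
Here $\bar c_\theta(x)=\theta/2-x$ and $\Sigma_\theta=\theta^2/2$, so Conditions \ref{c:reg}, \ref{c:nondeg} and \ref{c:ident} hold. For any $H>1/2$, take $\epsilon=\eta^a$ with $2-2H<a<1$, and $n\asymp\eta^{-b}$ with $b<1$ close to $1$. The optimal rate is then $n^{-1/2}\ll\sqrt\epsilon$. For $H=0.85$, the value used in the simulations of \cite{BGS}, take $\eta=\epsilon^{10}$ and $n\ge1/\eta$. The optimal rate is then $\epsilon^3$, and $\hat\theta$ attains it with the optimal variance.

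\appendix

\section{Auxiliary results}\label{A:Aux}

We use Gronwall's lemma in the following form. If a matrix process $A_t$ is bounded and $O(1)$, then its propagator is $O(1)$, as one sees by differentiating the linear equation repeatedly. So if $y_t=\int_0^tA_sy_s\,ds+w_t$ and $w_t=O(\beta)$ for all $t$, then $y_t=O(\beta)$.

\begin{proof}[Proof of Lemma \ref{L:Apriori}]
Dissipativity bounds all moments of $Y_t$ uniformly. It also bounds the propagator of $\eta^{-1}\nabla f(Y_t)$ from $s$ to $t$ by $e^{-\gamma_0(t-s)/\eta}$. For $s\le t$, $D_sY_t$ is this propagator applied to $\tau$. A derivative of order $j\ge2$ solves the same linear equation, with a source made of products of lower derivatives. Induction gives
\[
\|D_{s_1}\cdots D_{s_j}Y_t\|_{L^p}\le C\prod_ie(t-s_i).
\]
The same bound holds for $\eta\partial_t$ of these derivatives, apart from the jump of $D_sY_t$ at $t=s$. Integrating the extra variables against $\nu$ proves the claims on the derivatives of $Y$. It also gives $Y_t-Y_s=O(\sqrt{|t-s|/\eta})$, and so $Y_t=\cO(1)$.

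Since $\nabla_xc$ is bounded, induction on the order of the derivative gives $X_t=O(1)$. The equation then gives $X_t-X_s=O(|t-s|^H)$. The derivatives $D_sX$ and $D_{s'}D_sX$ solve linear differential equations with coefficient $\nabla_xc$. Their sources are $O(e(t-s))$ and
\[
O\big(\eta^2+\eta e(t-s)+\eta e(t-s')+e(t-s)e(t-s')\big),
\]
respectively. Integration in $t$ gives the stated bounds, both for the supremum and for the total variation. The equation $D^WX_t=\sqrt\epsilon D^WW_t+\int_0^t\nabla_xc\,D^WX\,ds$ gives $D^WX_t=\cO(\sqrt\epsilon)$.

The same argument applies to $J(t,0)^{\pm1}$, which are also Lipschitz in $t$ in every $\mathbb D^{k,p}$. Finally, the monotone time changes $t\mapsto t^\pm$ preserve bounds $\cO(\beta)$ with $\beta$ constant in $t$, and they do not increase total variation. This covers $\hat X$ and $J(t^+,t)=J(t^+,0)J(t,0)^{-1}$.
\end{proof}

\section{Preliminaries}\label{A:Prelim}

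\subsection{Fractional Brownian motion and Sobolev norms}
Recall that $\alpha=H-\frac12\in(0,\frac12)$, and that
\[
\|g\|_{H^\alpha}^2=\int|g|^2+\iint\frac{|g_t-g_s|^2}{|t-s|^{1+2\alpha}}\,ds\,dt .
\]
The variance of $\int\phi\,dW$ is $H(2H-1)\iint\phi_t\phi_s|t-s|^{2H-2}ds\,dt$, which is a constant multiple of $\|\phi\|^2_{\dot H^{-\alpha}(\R)}$. Schur's test gives, for an interval $I$,
\begin{equation}\label{W1}
E\Big|\int_I\phi\,dW\Big|^2=\sup_{|\fh|_{\fH_W}\le1}\Big|\int_I\phi\,d\fh\Big|^2\le C|I|^{2H-1}\|\phi\|^2_{L^2(I)} .
\end{equation}
By duality, $|\int_0^\cdot g|_{\fH_W}\le C\|g\|_{\dot H^\alpha(\R)}$, where $g$ is extended by zero.

For $\alpha<1/2$, Hardy's inequality $\int_0^1|g_t|^2\min(t,1-t)^{-2\alpha}dt\le C\|g\|^2_{H^\alpha(0,1)}$ holds, and indicators of intervals are uniformly bounded multipliers of $H^\alpha$ \cite[Chapter 1, Section 11]{LM}. Partition $[0,1]$ into intervals $Q_i$ with lengths comparable to $l$. Hardy's inequality controls the part of the double integral in which $s$ and $t$ do not lie in the same interval. Hence
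\begin{equation}\label{W2}
\Big|\int_0^\cdot g\Big|^2_{\fH_W}\le Cl^{2-2H}\sum_i\|g\|^2_{Q_i}.
\end{equation}
If a function on $(0,1)$ with values in a normed space has supremum at most $\beta$ and $2$-variation at most $\beta'$, then $\int\|g_{t+s}-g_t\|^2dt\le\min(4\beta^2,s\beta'^2)$. Integrate against $s^{-1-2\alpha}$ and use Minkowski's inequality. For $g:Q\to\mathbb D^{k,p}(\cH)$ with $p\ge2$, rescaled to $(0,1)$, this gives
\begin{equation}\label{W3}
\|g\|_{\mathbb D^{k,p}(H^\alpha\otimes\cH)}\le C\beta^{2-2H}(\beta+\beta')^{2H-1}.
\end{equation}

\subsection{Elements of Malliavin calculus}
We refer to \cite{Nu} for the following facts. The divergence satisfies $E[\phi\,\delta(w)]=E\langle D\phi,w\rangle$ and $\delta(\phi w)=\phi\delta(w)-\langle D\phi,w\rangle$. By Meyer's inequalities, $\delta$ maps $\mathbb D^{k+1,p}(\fH\otimes\cH)$ into $\mathbb D^{k,p}(\cH)$, with norm depending only on $k$ and $p$.

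Let $B'$ be an independent copy of $B$, with expectation $E'$, and let $B^u=uB+\sqrt{1-u^2}B'$. Write $\phi^u$ for the functional $\phi$ evaluated at $B^u$. Mehler's formula gives
\begin{equation}\label{mehler}
\phi-E[\phi\,|\,W]=\delta(\sK\phi),\qquad (\sK\phi)_s=\int_0^1E'[(D_s\phi)^u]\,du .
\end{equation}
Sobolev norms are invariant under rotations of $(B,B')$, and $E'$ does not increase them. So $(\sK\phi)_s$ and $D_{s'}(\sK\phi)_s$ inherit every $O$-bound of $D_s\phi$ and $D_{s'}D_s\phi$, respectively.

Finally, let $\phi(x)$, $x\in\R^q$, be a smooth random field whose derivatives have Sobolev norms of polynomial growth in $x$. Put $\bar\phi(x)=E[\phi(x)\,|\,W]$, and let $\mathsf x$ be a random vector belonging to every $\mathbb D^{k,p}$. The substitution formula \cite[Section 3.2.4]{Nu} states that
\begin{equation}\label{subst}
\phi(\mathsf x)=\bar\phi(\mathsf x)+\delta\big((\sK\phi)(\mathsf x)\big)+\int\big(\nabla_x(\sK\phi)_s\big)(\mathsf x)\,D_s\mathsf x\ \nu(ds).
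\end{equation}
For $\phi(x)=a(x)\phi_0$ with $a$ deterministic, this is \eqref{mehler} combined with the product rule for $\delta$. The general case follows by linearity and approximation.

\end{document}
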